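\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\X}{\mathbf X}
\newcommand{\V}{\mathbf V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cont}{\mathfrak c}
\newcommand{\N}{\mathbb N}
\newcommand{\fin}{\operatorname{fin}}

\title{A bijective correspondence principle for dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correspondence principle of Elek and Szegedy puts Euclidean coordinates on a separable part of an ultraproduct of finite sets. It determines the limit of a hypergraph sequence up to non-invertible maps of $2^k-1$ variables. We remove both restrictions. We prove that one system of coordinates describes all measurable sets in all powers of the ultraproduct, and that it is an isomorphism of measure algebras. Consequently two sequences have the same limit if and only if their ultraproduct hypergraphs are isomorphic in the measure algebra. We characterize the limits for which the isomorphism can always be given by a bijection of vertices. Finally we construct one standard Borel space, with a graded measure, on which every limit is an ordinary Borel hypergraph. Two hypergraphs on this space have the same densities if and only if a measure preserving Borel bijection of the vertex set carries one onto the other, up to a null set.
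\end{abstract}

\section{Introduction}

A finite hypergraph is determined up to isomorphism by its homomorphism numbers \cite{Lov}. The theory of dense limits looks for an object determined in the same way by the numbers $\lim_i t(F,H_i)$, where $H_i$ is a convergent sequence of $k$-uniform hypergraphs. Elek and Szegedy \cite{ES} gave two candidates: the ultraproduct of the $H_i$, which is a subset of a power $\X^k$, and a subset $W$ of the cube $[0,1]^{2^k-1}$. Their central theorem links the two by a measure preserving map from $\X^k$ to the cube, called a separable realization.

This correspondence is not a bijection. A separable realization is built for a given countable family of sets, and it misses most of the ultraproduct. Moreover $W$ is unique only up to maps which need not be invertible, and which move coordinates that do not belong to vertices. Invertibility fails already for graphs \cite{BCL}.

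We turn the correspondence into a {\bf system of isomorphisms} between the measure algebras of the following objects.
\begin{enumerate}
\item The powers of an arbitrary ultraproduct $\X$ of finite sets over $\N$.
\item The Euclidean cubes, taken with continuum many layers.
\item The powers of an explicit standard Borel space $\V$.
\end{enumerate}
Our results are as follows.
\begin{enumerate}
\item {\bf Full Euclidean correspondence:} The separability hypothesis can be dropped. One realization serves all hypergraphs of all uniformities, and every separable realization extends to such a realization. (Theorem \ref{full})

\item {\bf Uniqueness of the ultraproduct:} The ultraproduct hypergraph, together with the measure algebras around it, is determined up to isomorphism by the limit densities. The continuum hypothesis is not needed. (Theorem \ref{unique})

\item {\bf Vertex bijections:} One would like this isomorphism to be a bijection of the vertices. On an ultraproduct this is always possible if $W$ depends only on its vertex coordinates, and it fails for every other $W$. (Theorem \ref{dich})

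\item {\bf Isomorphism theorem:} On $\V$ the desired statement holds for all limits. Each limit is a Borel subset of $\V^k$, with no auxiliary coordinates, and it is unique up to null sets and measure preserving Borel bijections of $\V$. (Theorem \ref{iso})

\item {\bf Edit distance:} The distance $\delta_1$ of \cite{ES} is the ordinary edit distance on $\V$, and the minimum over bijections is attained. (Corollary \ref{edit})
\end{enumerate}

The cube representation and its uniqueness go back to work of Hoover \cite{Hoo}, Aldous \cite{Ald} and Kallenberg \cite{Kal} on exchangeable arrays. Aroskar and Cummings \cite{AC} and Coregliano and Razborov \cite{CR} extended the theory of \cite{ES} to general relational structures. These results concern countably many relations at a time, and their uniqueness statements use maps of the auxiliary coordinates.

For the first power of $\X$, Theorem \ref{full} follows from the work of Jin and Keisler \cite{JK} on Maharam types of Loeb spaces; see also \cite{Car}. The closest statement for higher powers is due to Towsner \cite{Tow}. He describes a non-separable product decomposition whose $j$-th factor consists of all sets independent of the sets of lower order. That family is not closed under intersections, so a complement has to be chosen inside it. We choose one by Maharam's method \cite{Mah}, make it symmetric, and determine its type. The positive half of Theorem \ref{dich} is an ultraproduct form of a fact proved for graphs by Pikhurko \cite{Pik}. The space $\V$ borrows Kat\v etov's idea \cite{Kat} of adding a point for each one-point extension. Measures on products with essentially independent sections were studied by Sun \cite{Sun} and Podczeck \cite{Pod}.

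\medskip\noindent{\bf Remark:} The results are qualitative, and we claim no new bounds for finite hypergraphs. The measure on $\V$ is not defined on all Borel sets. We show in Subsection \ref{secmeasure} that this cannot be avoided.

\section{Preliminaries}

\subsection{Graded spaces}

We fix $k\ge2$ and write $\cont$ for the cardinality of the continuum. For a finite set $A$, let $r(A)$ be the set of its non-empty subsets. For any set $P$, let $\fin(P)$ be the set of its finite subsets, including $\emptyset$.

The following notion is due to Keisler \cite{Kei}. A {\bf graded space} is a set $Y$ with probability measures $\mu_n$ on $\sigma$-algebras $\cB_n$ of subsets of $Y^n$, $n\ge1$, having these properties.
\begin{enumerate}
\item For each injection $\iota:[m]\to[n]$, the map $x\mapsto x\circ\iota$ from $Y^n$ to $Y^m$ is measure preserving.
\item The tuples with a repeated entry form a null set.
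\item If $E\in\cB_{n+m}$, then the section $E_x$ is in $\cB_m$ for almost all $x\in Y^n$, and $\mu_{n+m}(E)=\int\mu_m(E_x)\,d\mu_n(x)$.
\end{enumerate}
The algebra $\cB_n$ may be larger than the product $\sigma$-algebra. We often write $\mu$ for $\mu_n$. An {\bf automorphism} of $Y$ is a bijection $g:Y\to Y$ such that $g$ and $g^{-1}$, acting coordinatewise, are measure preserving on every $Y^n$.

A {\bf hypergraph on $Y$} is an $S_k$-invariant set $H\in\cB_k$ of tuples with distinct entries. If $F$ is a $k$-uniform hypergraph on $[n]$, then $t(F,H)$ is the measure of the set of $x\in Y^n$ which send every edge of $F$ into $H$. We call these numbers the {\bf densities} of $H$.

The measure algebras of the powers $Y^n$, together with the pullbacks along the maps in property 1, form the {\bf graded algebra} $\cM(Y)$. An isomorphism of graded algebras is a sequence of measure preserving Boolean isomorphisms commuting with the pullbacks. It preserves densities, since $t(F,H)$ is the measure of an intersection of pullbacks of $H$.

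\subsection{Euclidean hypergraphs}

For a non-empty set $\Lambda$ put
$$C_n(\Lambda)=\big([0,1]^\Lambda\big)^{r([n])},$$
with the product measure. The coordinates belonging to one $\lambda\in\Lambda$ form a {\bf layer}. An injection $[m]\to[n]$ induces a projection $C_n(\Lambda)\to C_m(\Lambda)$. So we again get a graded algebra, denoted $\cM(\Lambda)$, and symmetric sets in $C_k(\Lambda)$ have densities. Up to a null set, every measurable set depends on countably many layers. Countably many layers can be merged into one by a measure isomorphism $[0,1]^\N\to[0,1]$.

A {\bf Euclidean hypergraph} is an $S_k$-invariant Borel set $W\subseteq[0,1]^{r([k])}$. The random hypergraph $\mathbb G(n,W)$ is obtained by giving the subsets of $[n]$ independent uniform labels, and taking a $k$-set as an edge if the labels of its non-empty subsets form a point of $W$.

A measure preserving map $\alpha$ of $[0,1]^{r([k])}$ is {\bf structure preserving} if it commutes with $S_k$ and each component $\alpha_A$ has two properties: it depends only on the coordinates indexed by subsets of $A$, and it is independent of the coordinates indexed by proper subsets of $A$. The distance $\delta_1(U,W)$ is the infimum of the measure of $\alpha^{-1}(U)\triangle\beta^{-1}(W)$ over structure preserving $\alpha$ and $\beta$. We use two theorems of \cite{ES}.
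\begin{itemize}
\item[(E1)] Two Euclidean hypergraphs $U,W$ have the same densities if and only if $\alpha^{-1}(U)=\beta^{-1}(W)$ almost everywhere for some structure preserving $\alpha,\beta$.
\item[(E2)] For each $F$, $t(F,\mathbb G(n,W))$ converges in probability to $t(F,W)$, uniformly in $W$.
\end{itemize}

\subsection{Ultraproducts and realizations}

Let $\X$ be the ultraproduct of finite sets $X_i$, with $|X_i|\to\infty$, along a non-principal ultrafilter on $\N$. With the Loeb measures on its powers it is a graded space \cite{ES}. Ultraproducts of subsets are called {\bf internal}. Every measurable set agrees almost everywhere with an internal set, and every bounded measurable function agrees almost everywhere with an ultralimit of functions. The densities of the ultraproduct of hypergraphs $H_i$ are the ultralimits of $t(F,H_i)$.

For $A\subseteq[n]$ let $\sigma(A)$ be the algebra of measurable subsets of $\X^n$ depending only on the coordinates in $A$. Let $\sigma(A)^*$ be generated by the $\sigma(B)$ with $B\subsetneq A$. Generation of $\sigma$-algebras is always understood up to null sets. The Total Independence Theorem of \cite{ES} states:
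\begin{itemize}
\item[(E3)] If $A_1,\dots,A_m\in r([n])$ are distinct and each $E_i\in\sigma(A_i)$ is independent of $\sigma(A_i)^*$, then $\mu(\bigcap E_i)=\prod\mu(E_i)$.
\end{itemize}

\begin{definition}
A {\bf realization} indexed by $\Lambda$ is a sequence of symmetric measurable maps $\phi_j:\X^j\to[0,1]^\Lambda$, $j\ge1$, such that $\phi_j$ is measure preserving and independent of $\sigma([j])^*$. It defines maps
$$\phi:\X^n\to C_n(\Lambda),\qquad \phi(x)_A=\phi_{|A|}(x_A).$$
The realization is {\bf full} if, for every $n$, every measurable subset of $\X^n$ agrees almost everywhere with the preimage of a measurable set.
\end{definition}

By (E3) the maps $\phi$ are measure preserving, and by symmetry they commute with the projections. Thus a full realization induces an isomorphism $\cM(\Lambda)\to\cM(\X)$. A {\bf separable realization} in the sense of \cite{ES} is a realization with one layer, given for $j\le k$. We also quote:
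\begin{itemize}
\item[(E4)] If $\phi$ is a separable realization and $\alpha$ is structure preserving, then $\alpha\circ\phi$ is a separable realization.
\end{itemize}

\section{The full correspondence principle and uniqueness}

\subsection{The full Euclidean correspondence}

The next theorem is proved in Section \ref{prooffull}.

\begin{theorem}[Full Euclidean correspondence]\label{full}
Let $|\Lambda|=\cont$. Then $\X$ has a full realization indexed by $\Lambda$. One of its layers can be prescribed, for $j\le k$, to be any given separable realization. In particular $\cM(\X)$ is isomorphic to $\cM(\Lambda)$.
\end{theorem}

A separable family of sets involves only countably many layers. Merging them gives the Euclidean correspondence theorem of \cite{ES}.

\subsection{Uniqueness in the measure algebra}

\begin{proposition}\label{homog}
Let $|\Lambda|=\cont$. If two symmetric measurable subsets of $C_k(\Lambda)$ have the same densities, then an automorphism of $\cM(\Lambda)$ takes one to the other.
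\end{proposition}

\begin{proof}
After merging countably many layers, the two sets are Euclidean hypergraphs $U$ and $W$ placed on a single layer $\lambda$. By (E1) it suffices to take $U$ to $\alpha^{-1}(U)$ for a structure preserving $\alpha$. Choose a full realization $\phi$, and let $\phi^\lambda$ be the separable realization in its layer $\lambda$. By (E4) and Theorem \ref{full} there is a full realization $\psi$ with $\psi^\lambda=\alpha\circ\phi^\lambda$. Both $\phi$ and $\psi$ identify $\cM(\Lambda)$ with $\cM(\X)$, and $\psi^{-1}(U)=\phi^{-1}(\alpha^{-1}(U))$. The transition between these two identifications is the required automorphism.
\end{proof}

Theorem \ref{full} and Proposition \ref{homog} immediately give the following.

\begin{theorem}[Uniqueness of the ultraproduct]\label{unique}
Let $H$ and $H'$ be hypergraphs on ultraproducts $\X$ and $\X'$. They have the same densities if and only if an isomorphism $\cM(\X)\to\cM(\X')$ takes $H$ to $H'$. Likewise, let $W$ be any Euclidean hypergraph with the densities of $H$, placed on one layer of $C_k(\Lambda)$, where $|\Lambda|=\cont$. Then an isomorphism $\cM(\Lambda)\to\cM(\X)$ takes $W$ to $H$.
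\end{theorem}

\subsection{Vertex bijections of ultraproducts}

\begin{theorem}\label{dich}
For a Euclidean hypergraph $W$ the following are equivalent.
\begin{enumerate}
\item For any two hypergraphs $H,H'$ on $\X$ with the densities of $W$, there is an automorphism $g$ of $\X$ with $\mu(gH\triangle H')=0$.
\item Up to a null set, $W$ depends only on the $k$ singleton coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 2, and regard $W$ as a subset of $[0,1]^k$. By Theorem \ref{unique} there is a measure preserving $f:\X\to[0,1]$ such that, almost everywhere,
$$H=\{x:(f(x_1),\dots,f(x_k))\in W\}.$$
Let $f'$ do the same for $H'$. Represent $f$ and $f'$ by functions $f_i,f_i':X_i\to[0,1]$. Let $g_i$ match the points of $X_i$ sorted by $f_i$ with the points sorted by $f_i'$. The distributions of $f_i$ and $f_i'$ both tend to the uniform distribution along the ultrafilter, so the average of $|f_i'\circ g_i-f_i|$ tends to $0$. The ultraproduct $g$ of the $g_i$ is an automorphism with $f'\circ g=f$ almost everywhere. This proves 1.

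Now assume that 2 fails. Let $p$ be the integral of the indicator of $W$ over the coordinates $z_A$ with $1\in A$ and $|A|\ge2$. Let $q(s)$ be the average of $\min(p,1-p)$ with $z_{\{1\}}=s$ fixed. If $q=0$ almost everywhere, then $W$ does not depend on the coordinates just integrated out. By symmetry it then depends on no $z_A$ with $|A|\ge2$, which we have excluded. Hence for some $c>0$ the set $\{q\ge c\}$ has measure greater than $c$.

Consider $\mathbb G(n,W)$, two of its vertices $x\ne y$, and a $(k-1)$-set $B$ avoiding them. Condition on the labels $z_x$, $z_y$ and on the labels of the subsets of $B$. The events that $B\cup\{x\}$ and $B\cup\{y\}$ are edges are then independent, with probabilities $p$ and $p'$, say. Exactly one of them occurs with probability
$$p(1-p')+p'(1-p)\ge\min(p,1-p).$$
So, given $z_x$ and $z_y$, the links of $x$ and $y$ differ on an expected proportion at least $q(z_x)$ of the sets $B$. Expose the other vertices one at a time. By Azuma's inequality the proportion is within $c/2$ of its expectation, except with probability exponentially small in $n$. Take a union bound over $x,y$, use (E2), and place such samples on the sets $X_i$. Their ultraproduct $H$ has the densities of $W$, and there is a set $Y$ of measure at least $c$ such that
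\begin{equation}\label{notwin}
\mu(H_x\triangle H_y)\ge c/2\qquad\text{whenever }x\in Y\text{ and }y\ne x.
\end{equation}

Next split $X_i$ into pairs, leaving at most one point over. Place a sample from $W$ on the set of pairs and blow it up. The ultraproduct $H'$ again has the densities of $W$. Swapping the points of each pair gives a measure preserving involution $\iota$ with at most one fixed point, and $H'_{\iota x}=H'_x$ for all $x$.

Suppose that $g$ is as in 1. By Fubini's theorem, $g(H_x)=H'_{gx}$ almost everywhere for all $x$ in a set $Z$ of measure $1$. The map $g^{-1}\iota g$ preserves measure, so we can choose $x\in Y\cap Z$ such that $y=g^{-1}\iota gx$ lies in $Z$ and differs from $x$. Then $g(H_x)=H'_{gx}=H'_{gy}=g(H_y)$ almost everywhere. This contradicts \eqref{notwin}.
\end{proof}

\section{Limit objects without auxiliary coordinates}

Theorem \ref{dich} rests on the fact that an ultraproduct may contain twin vertices. We now build a graded space with the same graded algebra and without this defect. Each of its points records countably many earlier points, together with its own relation to them.

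\subsection{The vertex set}

Write $\N_0=\{0,1,2,\dots\}$. A {\bf diagram} $x$ consists of the following data.
\begin{enumerate}
\item A strict partial order $\prec$ on $\N_0$ with greatest element $0$.
\item For each $i$, a bijection $e_i:\N_0\to\{j:j\preceq i\}$ with $e_i(0)=i$, where $e_0$ is the identity.
\item A label in $[0,1]$ for each finite subset of $\N_0$ that has a greatest element with respect to $\prec$.
\end{enumerate}
Restrict these data to $\{j:j\preceq i\}$ and transport them to $\N_0$ along $e_i^{-1}$. The result is a diagram $x[i]$. We have $x[0]=x$ and $x[i][m]=x[e_i(m)]$.

Let $\V$ be the set of diagrams $x$ for which $x[0],x[1],\dots$ are pairwise distinct. It is a Borel subset of a countable product of standard Borel spaces. It is non-empty: take the order $0\succ1\succ2\succ\cdots$ with $e_i(m)=i+m$, and give the singletons distinct labels. If $x\in\V$, then every $x[i]$ is in $\V$.

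For $x,y\in\V$ write $y\prec x$ if $y=x[i]$ for some $i\ge1$. This is a Borel strict partial order, and $x[i]\prec x[j]$ if and only if $i\prec j$ in $x$. A finite set $S\subseteq\V$ with a greatest element has a label $\ell(S)$, read from the diagram of that element. The same label is read from the diagram of any upper bound of $S$.

A {\bf base} is a countable, possibly empty, subset of $\V$ which is closed downwards. Non-empty bases are infinite, and every countable set is contained in a base.

\begin{lemma}[Extension]\label{ext}
Let $P$ be a non-empty base and let $f:\fin(P)\to[0,1]$. There is $x\in\V$ whose set of predecessors is $P$, with $\ell(Q\cup\{x\})=f(Q)$ for all $Q\in\fin(P)$.
\end{lemma}

\begin{proof}
Enumerate $P$ without repetitions as $p_1,p_2,\dots$. Copy the order and the labels of $P$ to the positive integers, and let $e_i(m)$ be the index of $p_i[m]$. Put $0$ on top, and label the sets containing $0$ according to $f$. This diagram $x$ has $x[i]=p_i$ for $i\ge1$. If $x=p_i$, then $p_i[i]=x[i]=p_i[0]$, contrary to $p_i\in\V$. So $x\notin P$, and therefore $x\in\V$.
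\end{proof}

In particular $|\V|=\cont$.

\subsection{The measure}\label{secmeasure}

A point is {\bf above} a base $P$ if every element of $P$ precedes it. Let $D_n(P)$ be the set of $n$-tuples of distinct points above $P$ whose entries form a chain, in any order. Define
$$\tau_P:D_n(P)\to C_n(\fin(P)),\qquad \tau_P(x)_{A,Q}=\ell(Q\cup x_A),$$
where $A\in r([n])$, $Q\in\fin(P)$ and $x_A=\{x_i:i\in A\}$. Choosing $x_1,\dots,x_n$ one after another by Lemma \ref{ext} shows that $\tau_P$ is onto. If $P\subseteq P'$, then $D_n(P')\subseteq D_n(P)$, and on $D_n(P')$ the map $\tau_P$ is $\tau_{P'}$ followed by a coordinate projection.

We say that $E\subseteq\V^n$ is {\bf defined over $P$} by a Borel set $B\subseteq C_n(\fin(P))$ if
$$E\cap D_n(P)=\tau_P^{-1}(B).$$
Let $\cB_n$ consist of the sets defined over some base, and let $\mu_n(E)$ be the measure of $B$.

\begin{lemma}\label{graded}
These measures make $\V$ a graded space, and $\cM(\V)$ is isomorphic to $\cM(\fin(\V))$.
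\end{lemma}

\begin{proof}
A set defined over $P$ is defined over every larger base, by the preimage of $B$ under the projection. Since $\tau_P$ is onto, $B$ is determined by $E$ and $P$. A countable union of bases is a base. It follows that $\cB_n$ is a $\sigma$-algebra and that $\mu_n$ is a well defined probability measure. Each $D_n(P)$ has measure $1$, and the maps $\tau_P$ commute with the projections. This gives properties 1 and 2 of a graded space.

For property 3, let $E\in\cB_{n+m}$ be defined over $P$ by $B$, and fix $x\in D_n(P)$. Let $P'$ be a base containing $P$ and the entries of $x$. If $y\in D_m(P')$, then $(x,y)\in D_{n+m}(P)$. The vector $\tau_P(x,y)$ consists of $\tau_P(x)$ and of the labels $\ell(Q\cup x_A\cup y_{A'})$ with $A'\ne\emptyset$. The latter are distinct coordinates of $\tau_{P'}(y)$. Hence $E_x$ is defined over $P'$, and its measure is that of the section of $B$ at $\tau_P(x)$. The ordinary Fubini theorem now gives property 3.

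Finally, up to a null set, every measurable subset of $C_n(\fin(\V))$ depends only on the layers in $\fin(P)$ for some base $P$. So $E\mapsto B$ is an isomorphism of graded algebras.
\end{proof}

For a Euclidean hypergraph $W$ put
$$H_W=\{x\in D_k(\emptyset):\tau_\emptyset(x)\in W\}.$$
Thus the edges of $H_W$ are the chains of $k$ points whose $2^k-1$ labels form a point of $W$. This is a Borel hypergraph on $\V$, and it has the densities of $W$.

\medskip\noindent{\bf Remark:} No graded space carrying all graph limits can have a Borel measure on a standard space as its $\mu_1$. Indeed, let $H$ have the limit densities of the random graph with edge probability $1/2$. The first two moments of $\mu(H_x\triangle H_y)$ are determined by densities, and they show that it equals $1/2$ for almost all $(x,y)$. If the measure algebra of $\mu_1$ were separable, the links of a non-null set of vertices would lie in one ball of radius $1/8$, which is impossible.

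\subsection{The Isomorphism Theorem}

The following proposition is proved in Section \ref{proofspatial}.

\begin{proposition}[Realization by bijections]\label{spatial}
Let $\Theta$ be an automorphism of $\cM(\V)$, and let $\cE$ be a countable family of measurable subsets of powers of $\V$. There is a Borel automorphism $g$ of $\V$ such that $g^{-1}E=\Theta(E)$ almost everywhere for all $E\in\cE$.
\end{proposition}

\begin{theorem}[Isomorphism Theorem]\label{iso}
The graded space $\V$ has the following properties.
\begin{enumerate}
\item $\cM(\V)$ is isomorphic to $\cM(\X)$ for every ultraproduct $\X$.
\item For every convergent sequence of $k$-uniform hypergraphs $H_i$ with $|V(H_i)|\to\infty$ there is a Borel hypergraph $H\subseteq\V^k$ with $t(F,H)=\lim_i t(F,H_i)$ for all $F$.
\item Two hypergraphs $H,H'$ on $\V$ have the same densities if and only if there is a Borel automorphism $g$ of $\V$ with $\mu(gH\triangle H')=0$.
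\end{enumerate}
\end{theorem}

\begin{proof}
Since $|\fin(\V)|=\cont$, part 1 follows from Theorem \ref{full} and Lemma \ref{graded}. For part 2, transport the ultraproduct of the $H_i$ to $\V$. The result is defined over some base $P$ by a Borel set $B$, which we may take symmetric, and $H=\tau_P^{-1}(B)$ is as required.

Automorphisms preserve densities. Conversely, if the densities of $H$ and $H'$ agree, then Proposition \ref{homog} gives an automorphism $\Theta$ of $\cM(\V)$ with $\Theta(H')=H$. Apply Proposition \ref{spatial} with $\cE=\{H'\}$.
\end{proof}

\begin{corollary}[Edit distance]\label{edit}
For all Euclidean hypergraphs $U$ and $W$,
$$\delta_1(U,W)=\min_g\mu(H_U\triangle gH_W),$$
where $g$ runs through the Borel automorphisms of $\V$.
\end{corollary}

\begin{proof}
Let $g$ be an automorphism. For a suitable base $P$, the maps $\tau_\emptyset$ and $\tau_\emptyset\circ g^{-1}$ on $\V^k$ agree almost everywhere with maps of the form $\alpha\circ\tau_P$ and $\beta\circ\tau_P$. Merge the layers in $\fin(P)$ into one. Then $\alpha$ and $\beta$ are structure preserving, because $g$ commutes with permutations and preserves the algebra of sets depending on any given coordinates. So $\delta_1(U,W)\le\mu(H_U\triangle gH_W)$.

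For the converse choose $\alpha_i,\beta_i$ approaching the infimum that defines $\delta_1(U,W)$. Sample on $X_i$ from $\alpha_i^{-1}(U)$ and from $\beta_i^{-1}(W)$, using the same labels. Apply (E2) to these two sets and to their symmetric difference. We obtain ultraproduct hypergraphs $H,H'$ with the densities of $U,W$ and with $\mu(H\triangle H')=\delta_1(U,W)$. Transport both to $\V$ by one isomorphism. Theorem \ref{iso} gives Borel automorphisms with $g_1H=H_U$ and $g_2H_W=H'$ almost everywhere. Then $g=g_1g_2$ attains the minimum.
\end{proof}

\section{The proof of the realization by bijections}\label{proofspatial}

\subsection{Triangular bijections}

Let $L$ be an atomless standard probability space. We write a point of $L^{r([j])}$ as $(b,u)$, where $u$ is the coordinate indexed by $[j]$ and $b$ lists the others. A sequence of $S_j$-invariant Borel maps $\theta_j:L^{r([j])}\to L$ defines maps $\theta$ on every $L^{r([n])}$ by
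$$\theta(z)_A=\theta_{|A|}\big((z_B)_{B\in r(A)}\big).$$
Call $\theta$ {\bf triangular} if $\theta_j(b,\cdot)$ is a measure preserving bijection of $L$ for \emph{every} $j$ and $b$. In that case $\theta$ is a bijection, and its inverse is triangular too. We will need this condition for every $b$, since the labels inside a base can be arbitrary.

\begin{lemma}\label{tri}
Every automorphism $\Theta$ of the graded algebra of the spaces $L^{r([n])}$ has the form $\Theta(B)=\theta^{-1}(B)$ with $\theta$ triangular.
\end{lemma}

\begin{proof}
On $L^{r([j])}$ the automorphism $\Theta$ is induced by a measure preserving Borel map. Let $\theta_j$ be its component indexed by $[j]$. Since $\Theta$ commutes with the pullbacks, $\theta_j$ is $S_j$-invariant almost everywhere, and the associated maps $\theta$ induce $\Theta$. Changing $\theta_j$ on a null set, we make it invariant everywhere. Define $\theta'$ in the same way from $\Theta^{-1}$. Then $\theta'\theta$ is the identity almost everywhere.

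The variable $\theta_j(b,u)$ is independent of the other components $\theta(b)$ of $\theta(b,u)$. These components generate the same $\sigma$-algebra as $b$, because $b=\theta'(\theta(b))$ almost everywhere. Hence almost every $b$ has the following two properties: $\theta_j(b,\cdot)$ is measure preserving, and
\begin{equation}\label{inverse}
\theta_j'\big(\theta(b),\theta_j(b,u)\big)=u
\end{equation}
for almost all $u$. The set of such $b$ is Borel and $S_j$-invariant. For all other $b$ we replace $\theta_j(b,\cdot)$ by the identity.

Fix a Borel injection $\iota:L\to L$ whose image $N$ is null. For $b$ with the two properties, let $G_b$ be the set of $u$ such that \eqref{inverse} holds, $u\notin N$ and $\theta_j(b,u)\notin N$. The map $\theta_j(b,\cdot)$ is injective on $G_b$. Let $G_b'$ be its image. Both sets have measure $1$, and both vary in a Borel way with $b$. Their complements contain $N$, so $\iota$ injects each complement into the other. The Schr\"oder--Bernstein construction gives a bijection $L\setminus G_b\to L\setminus G_b'$, which is Borel in $(b,u)$ and unchanged when $b$ is permuted by $S_j$. Use this bijection in place of $\theta_j(b,\cdot)$ on $L\setminus G_b$.

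The resulting sequence is triangular. It differs from the original one only on null sets, so it still induces $\Theta$.
\end{proof}

\subsection{Relabelling the diagrams}

We now prove Proposition \ref{spatial}. Identify $\cM(\V)$ with $\cM(\fin(\V))$. For each base $P$ the subalgebra $\cM(\fin(P))$ is countably generated. So its images under $\Theta$ and $\Theta^{-1}$ lie in $\cM(\fin(P'))$ for some base $P'\supseteq P$. Iterate this step and take the union. We obtain a non-empty base $P$ over which all members of $\cE$ are defined, and such that $\Theta$ restricts to an automorphism of $\cM(\fin(P))$. Put $L=[0,1]^{\fin(P)}$, and let $\theta$ be the triangular map given by Lemma \ref{tri} for this restriction.

For a non-empty finite chain $C$ of points above $P$ put
$$z_C=\big(\ell(Q\cup C)\big)_{Q\in\fin(P)}\in L.$$
For $x\in\V$ let $g(x)$ be the diagram with the same order and the same maps $e_i$ as $x$, and with the following labels. For each chain $C$ as above consisting of points $y\preceq x$, the vector of labels $z_C$ is replaced by
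$$\theta_{|C|}\big((z_{C'})_{C'\in r(C)}\big).$$
All other labels are kept. The map $g$ is Borel, and $g(x)[i]=g(x[i])$.

\begin{lemma}
The map $g$ is a bijection of $\V$. It preserves $\prec$ in both directions and fixes $P$ pointwise.
\end{lemma}

\begin{proof}
If $x$ is not above $P$, then neither is any $y\preceq x$, and so $g(x)=x$. In particular $g$ fixes the points of $P$. If $x$ is above $P$, then every element of $P$ occurs among the $g(x)[i]$ with $i\ge1$. Thus $g(x)\notin P$, since no point of $\V$ precedes itself.

Consequently, for $p\in P$, we have $g(x)[i]=p$ if and only if $x[i]=p$. So the diagram $g(x)$ shows where the points of $P$ sit, and hence which labels were changed. Applying $\theta^{-1}$ to those labels recovers $x$. Therefore $g$ is injective. The diagrams $g(x)[i]=g(x[i])$ are then distinct, so $g(x)\in\V$.

The map constructed in the same way from $\theta^{-1}$ is a left inverse of $g$, and by symmetry it is also a right inverse. Both maps preserve $\prec$.
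\end{proof}

\begin{lemma}
The map $g$ is an automorphism of the graded space $\V$.
\end{lemma}

\begin{proof}
Let $P'\supseteq P$ be a base. Then $gP'$ is a base, and $g$ maps $D_n(P')$ onto $D_n(gP')$. Identify $\fin(P')$ with $\fin(gP')$ by means of $g$. For $x\in D_n(P')$, group the coordinates of $\tau_{P'}(x)$ into the blocks
$$z_{C,A}=\big(\ell(Q\cup C\cup x_A)\big)_{Q\in\fin(P)}\in L,\qquad C\in\fin(P'\setminus P),\quad A\in r([n]).$$

If $C$ is neither empty nor a chain above $P$, then the corresponding block of $\tau_{gP'}(gx)$ is again $z_{C,A}$. Otherwise it is $\theta_j(b,z_{C,A})$ with $j=|C|+|A|$. Here $b$ consists of the other blocks $z_{C',A'}$ with $C'\subseteq C$ and $\emptyset\ne A'\subseteq A$, and of the vectors $z_{C'}$ with $C'\in r(C)$. The last vectors are constants determined by $P'$. As $\theta_j$ is symmetric, the rule does not depend on how $\prec$ orders the entries of $x$. Hence
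$$\tau_{gP'}(gx)=\Psi(\tau_{P'}(x))$$
for a Borel map $\Psi$ which does not depend on $x$.

Each block undergoes a measure preserving bijection determined by finitely many smaller blocks. Fubini's theorem, applied to finite families of blocks closed under passing to smaller ones, shows that $\Psi$ is measure preserving. If $E$ is defined over $gP'$ by $B$, then $g^{-1}E$ is defined over $P'$ by $\Psi^{-1}(B)$, and so it has the same measure as $E$. Every base is contained in one of the form $gP'$. Thus $g$ is measure preserving on every power of $\V$. The same argument applies to $g^{-1}$.
\end{proof}

For $P'=P$ the last proof gives $\tau_P\circ g=\theta\circ\tau_P$. If $E\in\cE$ is defined over $P$ by $B$, then $g^{-1}E$ is defined by $\theta^{-1}(B)$, which represents $\Theta(E)$. This proves Proposition \ref{spatial}. \qed

\section{The proof of the full Euclidean correspondence}\label{prooffull}

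By a {\bf uniform family} we mean a family of independent random variables, each uniformly distributed on $[0,1]$.

\subsection{Random signs}

The next lemma refines the random partition argument of \cite{ES}.

\begin{lemma}\label{signs}
For every $j\ge1$ there is a uniform family of $\cont$ symmetric functions on $\X^j$ which is jointly independent of $\sigma([j])^*$.
\end{lemma}

\begin{proof}
Put $n=|X_i|$ and $m_i=\lfloor n^{1/4}\rfloor$. Give every $j$-subset of $X_i$ independent random signs $\epsilon_1,\dots,\epsilon_{m_i}$, and regard them as symmetric functions on tuples of distinct points. For a non-empty $S\subseteq[m_i]$ the product $\epsilon_S=\prod_{s\in S}\epsilon_s$ again takes independent uniform values on different $j$-subsets.

A {\bf cylinder intersection} is a set $Z_1\cap\dots\cap Z_j\subseteq X_i^j$ in which $Z_t$ does not depend on the $t$-th coordinate. There are at most $2^{jn^{j-1}}$ of them. The sum of $\epsilon_S$ over such a set is a weighted sum of independent signs, with sum of squared weights at most $j!\,n^j$. By Hoeffding's inequality its absolute value exceeds $n^{j-1/3}$ with probability at most
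$$2\exp\big(-n^{j-2/3}/(2\,j!)\big).$$
Both $m_i$ and $jn^{j-1}$ are $o(n^{j-2/3})$. So for large $i$ we can fix the signs in such a way that none of these sums exceeds $n^{j-1/3}$ in absolute value.

The ultraproduct of the sets $[m_i]$ has $\cont$ elements. For each element $\xi$ let $\epsilon_\xi$ be the ultralimit of the functions $\epsilon_{\xi(i)}$. Every non-empty finite product of distinct $\epsilon_\xi$ has integral $0$ over every internal cylinder intersection. These sets are closed under intersection, include $\X^j$, and generate $\sigma([j])^*$. Hence the $\epsilon_\xi$ are independent fair signs, jointly independent of $\sigma([j])^*$. Split them into $\cont$ countably infinite blocks, and read each block as a sequence of binary digits.
\end{proof}

\subsection{Independent complements}

The following is a relative form of Maharam's theorem \cite{Mah}. We include the proof.

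\begin{lemma}\label{compl}
Let $\cD\subseteq\cB$ be $\sigma$-algebras on a probability space. Suppose that $\cB$ is generated by at most $\cont$ sets, and that there is a $\cB$-measurable uniform family $(R_\xi)_{\xi<\cont}$ independent of $\cD$.
\begin{enumerate}
\item If $\cD'\subseteq\cB$ is generated by $\cD$ and fewer than $\cont$ further sets, then a subfamily of $\cont$ of the $R_\xi$ is independent of $\cD'$.
\item There is a uniform family of size $\cont$ which is independent of $\cD$ and generates $\cB$ together with $\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let $\cE$ be the Boolean algebra generated by the further sets, so $|\cE|<\cont$. For $E\in\cE$ let $f_E$ be the conditional probability of $E$ given $\cD$ and all the $R_\xi$. It is measurable with respect to $\cD$ and countably many $R_\xi$. Let $J$ be the set of all indices which occur in this way. Then $|J|<\cont$. If $D\in\cD$, $E\in\cE$ and $G$ depends only on the $R_\xi$ with $\xi\notin J$, then
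$$\mu(D\cap E\cap G)=\int 1_Df_E1_G=\mu(G)\int 1_Df_E=\mu(G)\,\mu(D\cap E).$$
The sets $D\cap E$ are closed under intersection and generate $\cD'$. This proves part 1.

For part 2, list generators of $\cB$ as $(E_\alpha)_{\alpha<\cont}$. We define variables $U_\alpha$ by transfinite recursion. Let $\cD_\alpha$ be generated by $\cD$ and the $U_\beta$ with $\beta<\alpha$. By part 1 there is a uniform variable $R$ independent of the algebra generated by $\cD_\alpha$ and $E_\alpha$. Let $p$ be the conditional probability of $E_\alpha$ given $\cD_\alpha$, and put
$$U_\alpha=\begin{cases}pR&\text{on }E_\alpha,\\ p+(1-p)R&\text{off }E_\alpha.\end{cases}$$
Given $\cD_\alpha$, this variable is uniform on $[0,p]$ with probability $p$, and uniform on $[p,1]$ otherwise. So it is uniform on $[0,1]$ and independent of $\cD_\alpha$. Moreover $E_\alpha=\{U_\alpha<p\}$ almost everywhere. The family $(U_\alpha)_{\alpha<\cont}$ therefore has the required properties.
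\end{proof}

\subsection{The realization}

We can now prove Theorem \ref{full}. Fix $j$. If a separable realization $\psi$ is prescribed and $j\le k$, let $\cD$ be generated by $\sigma([j])^*$ and $\psi_j$. Otherwise let $\cD=\sigma([j])^*$.

Choose a measure preserving map $h:\X\to[0,1]$ and put
$$\Delta=\{x\in\X^j:h(x_1)<\dots<h(x_j)\}.$$
For $j=1$ this is all of $\X$. In every case $\Delta\in\sigma([j])^*$, and the $j!$ images of $\Delta$ under $S_j$ partition $\X^j$ up to a null set.

Give $\Delta$ the normalized measure. Since $\Delta\in\sigma([j])^*$, the family of Lemma \ref{signs} restricts to a uniform family on $\Delta$, independent of the restriction of $\sigma([j])^*$. By part 1 of Lemma \ref{compl}, a subfamily of size $\cont$ is independent of the restriction of $\cD$. There are only $\cont$ internal sets, so part 2 applies. It gives a uniform family $(U_\alpha)$ on $\Delta$ which is independent of $\cD$ and generates the measurable subsets of $\Delta$ together with $\cD$.

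Extend each $U_\alpha$ to a symmetric function on $\X^j$. The algebra $\cD$ is $S_j$-invariant and contains the images of $\Delta$. On each image the extended family is uniform, independent of $\cD$, and generates the measurable sets together with $\cD$. Hence the same is true on $\X^j$.

Let $\phi_j$ consist of the functions $U_\alpha$, together with $\psi_j$ in the designated layer if $\psi_j$ is prescribed. Then $\phi_j$ is symmetric, measure preserving and independent of $\sigma([j])^*$. So the maps $\phi_j$ form a realization. Furthermore $\sigma([j])$ is generated by $\phi_j$ and $\sigma([j])^*$. Induction on $n$ now shows that $\sigma([n])$ is generated by the maps $x\mapsto\phi_{|A|}(x_A)$ with $A\in r([n])$. Thus the realization is full. \qed

\section{Appendix on standard Borel spaces}

Sections 4 and 5 use the following facts, which can be found in \cite[Sections 15 and 17]{Kec}.

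\medskip\noindent\underline{Injective images:} The image of a Borel set under an injective Borel map is Borel, and the inverse map is Borel. Consequently the usual Schr\"oder--Bernstein construction turns two Borel injections into a Borel bijection. If the injections preserve a parameter and commute with a group action, then so does the bijection.

\medskip\noindent\underline{Measure algebras:} All atomless standard probability spaces are isomorphic. Every measure preserving automorphism of the measure algebra of such a space is induced by a measure preserving Borel map, which is unique up to a null set.

\medskip\noindent\underline{Sections:} The measure of a section of a Borel set in a product is a Borel function of the parameter.

\begin{thebibliography}{99}
\bibitem{Ald} D. J. Aldous, {\em Representations for partially exchangeable arrays of random variables.} J. Multivariate Anal. {\bf 11} (1981), 581--598.
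\bibitem{AC} A. Aroskar and J. Cummings, {\em Limits, regularity and removal for finite structures.} arXiv:1412.8084.
\bibitem{BCL} C. Borgs, J. Chayes and L. Lov\'asz, {\em Moments of two-variable functions and the uniqueness of graph limits.} Geom. Funct. Anal. {\bf 19} (2010), 1597--1619.
\bibitem{Car} A. Carderi, {\em Ultraproducts, weak equivalence and sofic entropy.} arXiv:1509.03189.
\bibitem{CR} L. N. Coregliano and A. A. Razborov, {\em Semantic limits of dense combinatorial objects.} Russian Math. Surveys {\bf 75} (2020), 627--723.
\bibitem{ES} G. Elek and B. Szegedy, {\em A measure-theoretic approach to the theory of dense hypergraphs.} Adv. Math. {\bf 231} (2012), 1731--1772.
\bibitem{Hoo} D. N. Hoover, {\em Relations on probability spaces and arrays of random variables.} Preprint, Institute for Advanced Study, 1979.
\bibitem{JK} R. Jin and H. J. Keisler, {\em Maharam spectra of Loeb spaces.} J. Symbolic Logic {\bf 65} (2000), 550--566.
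\bibitem{Kal} O. Kallenberg, {\em Probabilistic Symmetries and Invariance Principles.} Springer, 2005.
\bibitem{Kat} M. Kat\v etov, {\em On universal metric spaces.} In: General Topology and its Relations to Modern Analysis and Algebra VI, Heldermann, 1988, 323--330.
\bibitem{Kec} A. S. Kechris, {\em Classical Descriptive Set Theory.} Springer, 1995.
\bibitem{Kei} H. J. Keisler, {\em Probability quantifiers.} In: Model-Theoretic Logics, Springer, 1985, 509--556.
\bibitem{Lov} L. Lov\'asz, {\em Operations with structures.} Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 321--328.
\bibitem{Mah} D. Maharam, {\em On homogeneous measure algebras.} Proc. Nat. Acad. Sci. U.S.A. {\bf 28} (1942), 108--111.
\bibitem{Pik} O. Pikhurko, {\em An analytic approach to stability.} Discrete Math. {\bf 310} (2010), 2951--2964.
\bibitem{Pod} K. Podczeck, {\em On existence of rich Fubini extensions.} Econom. Theory {\bf 45} (2010), 1--22.
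\bibitem{Sun} Y. Sun, {\em The exact law of large numbers via Fubini extension and characterization of insurable risks.} J. Econom. Theory {\bf 126} (2006), 31--69.
\bibitem{Tow} H. Towsner, {\em An Aldous--Hoover theorem for Radon distributions.} arXiv:2306.03057.
\end{thebibliography}

\end{document}
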